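\documentclass[12pt,a4paper]{article}
\usepackage[margin=25.4mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\bbK}{\mathbb K}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\rmD}{\mathrm D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\sfx}{\mathsf x}
\newcommand{\sfy}{\mathsf y}
\newcommand{\sff}{\mathsf f}
\newcommand{\calI}{\mathcal I}
\newcommand{\calJ}{\mathcal J}
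\newcommand{\calA}{\mathcal A}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{The gradient structures induced by detailed balance,\\
and a consistent chemical Langevin equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Large deviations of Markov processes with detailed balance induce generalized
gradient structures. We determine which structures arise in this way. In
finite dimensions, a continuous superlinear dissipation potential $\Psi$ is
induced by reversible Markov processes, on arbitrary state spaces, if and only
if it is even and $s\mapsto\Psi(x,\sqrt s\,v)$ is concave. Necessity follows
from an inequality for all reversible semigroups, which also proves a
conjecture of Sa\u{g}lam on the near log-convexity of heat flow. For
sufficiency we show that every such structure is induced by a Langevin
equation with linear Onsager relations and a single hidden Ornstein--Uhlenbeck
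variable. For mass-action kinetics, one hidden variable per reaction gives a
diffusion model that obeys the Einstein relation exactly and has the same
Gaussian fluctuations and the same large deviations as the chemical master
equation.
\end{abstract}

\section{Introduction}\label{s:Intro}

Consider $I$ species in a well-stirred vessel of volume $V$ that undergo $R$
reversible reactions
\[
 \alpha^r_1X_1+\dots+\alpha^r_IX_I\ \rightleftharpoons\
 \beta^r_1X_1+\dots+\beta^r_IX_I,\qquad r=1,\dots,R .
\]
For concentrations $c\in{]0,\infty[}^I$ the forward and backward rates are
$a_r(c)=k^r_{\rm fw}c^{\alpha^r}$ and $b_r(c)=k^r_{\rm bw}c^{\beta^r}$ with
positive constants $k^r_{\rm fw},k^r_{\rm bw}$. We put
$\gamma^r=\alpha^r-\beta^r$. The particle numbers form a jump process governed
by the \emph{\bfseries chemical master equation} (CME). As $V\to\infty$ the
concentrations follow the \emph{\bfseries reaction-rate equation}
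\begin{equation}\label{eq:RRE}\tag{RRE}
 \dot c=-\mathbf R(c):=-\sum_{r=1}^R\big(a_r(c)-b_r(c)\big)\gamma^r .
\end{equation}
Detailed balance means that $a_r(c_*)=b_r(c_*)$ for all $r$ and some positive
$c_*$. In that case \eqref{eq:RRE} is a gradient flow
$\dot c=\rmD_\xi\Psi^*(c,-\rmD E(c))$ of the relative entropy
$E(c)=\sum_i(c_i\log(c_i/c_i^*)-c_i+c_i^*)$. There are infinitely many choices
for the dual dissipation potential $\Psi^*$, see \cite[Sec.\,2.5]{MM20}. Two
prominent ones are
\begin{align}
 \Psi^*_{\rm quad}(c,\xi)&=\tfrac12\,\xi\cdot\bbK(c)\xi,\qquad
 \bbK=\sum_r\Lambda(a_r,b_r)\,\gamma^r\otimes\gamma^r,\quad
 \Lambda(a,b)=\frac{a-b}{\log a-\log b},\label{eq:K}\\
 \Psi^*_{\cosh}(c,\xi)&=\sum_r\sqrt{a_rb_r}\,
 \big(4\cosh(\tfrac12\gamma^r\cdot\xi)-4\big).\notag
\end{align}
Different choices give the same macroscopic equation but describe different
fluctuations around it. The CME induces $\Psi^*_{\cosh}$ \cite{MPPR17},
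whereas a Langevin equation with mobility $\bbK$ induces $\Psi^*_{\rm quad}$.

This difference causes the main difficulty in the modeling hierarchy of Maas
and Mielke \cite{MM20}. Their Fokker--Planck equation with diffusion matrix
$\bbK$ is a gradient flow and has the Gibbs equilibrium $\ee^{-VE}$, but it
has the wrong fluctuations. The \emph{\bfseries chemical Langevin equation}
(CLE) of \cite{Kur78,Gil00} uses
\begin{equation}\label{eq:Khat}
 \widehat\bbK=\sum_r\tfrac12(a_r+b_r)\,\gamma^r\otimes\gamma^r .
\end{equation}
It has the right Gaussian fluctuations, but violates the Einstein relation and
has the wrong equilibrium. Neither model has the large deviations of the CME.
The conflict goes back at least to \cite{HGTT84}; see also \cite{Hor15,BBG15}.
Nonlinear corrections of the Fokker--Planck equation are derived formally in
\cite[Sec.\,5]{MM20}.

Two questions arise. Which gradient structures can be induced by a microscopic
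process with detailed balance? And which of them can be induced by Gaussian
noise that obeys the Einstein relation? We show that both questions have the
same answer.

\subsection*{Gradient structures with a microscopic origin}

Extending the theory of Onsager and Machlup \cite{OM53}, Mielke, Peletier, and
Renger \cite{MPR14} showed that large deviations of reversible processes
induce gradient structures whose primal dissipation potential $\Psi$ is even.
Our main result, Theorem \ref{th:main}, says that there is exactly one further
restriction:
\begin{equation}\label{eq:I.crit}
 s\mapsto\Psi(x,\sqrt s\,v)\quad\text{is concave on }[0,\infty[ .
\end{equation}
For example, $\Psi(v)=|v|^p/p$ with $p>1$ has a reversible microscopic origin
if and only if $p\le2$. The microscopic process may have any state space and
any number of unobserved variables.

The necessity of \eqref{eq:I.crit} comes from an inequality that involves no
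limit. For every reversible semigroup $(P_t)$ and all nonnegative unit vectors
$u,v\in \mathrm L^2$, we prove in Theorem \ref{th:convex} that
\begin{equation}\label{eq:I.convex}
 t\,\log\langle v,P_tu\rangle\quad\text{is a convex function of }t^2 .
\end{equation}
The proof uses the cosh-type gradient structure of Markov chains. Its last
step is the inequality between the logarithmic and the arithmetic mean, the
same one that separates $\bbK$ from $\widehat\bbK$. Statement
\eqref{eq:I.convex} implies the continuous-time near log-convexity conjectured
by Sa\u{g}lam \cite{Sag18}, see Corollary \ref{co:Saglam}. We are not aware of
an earlier proof of this conjecture.

Several ideas in the proof have precedents. Sa\u{g}lam obtained his
discrete-time inequalities from the entropy of a conditioned random walk.
Rescaling a current while keeping the density fixed is the device behind the
thermodynamic uncertainty relation \cite{BS15} in the proof of Gingrich,
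Horowitz, Perunov, and England \cite{GHPE16}. Their quadratic bound
corresponds to the tangent of \eqref{eq:I.crit} at the typical velocity. For
diffusions, concavity in $t^2$ can be read off from the representation of the
Schr\"odinger cost by kinetic energy and Fisher information, see
\cite{CGP16,CT21}.

\subsection*{Langevin equations with a fluctuating mobility}

For the converse we write $\Psi$ as a lower envelope of quadratic potentials
plus constants. We then let the Onsager matrix depend on a fast
Ornstein--Uhlenbeck variable, whose fluctuations select the member of the
envelope. Particular non-quadratic potentials have been obtained from quadratic
ones by membrane, high-barrier, and wiggly-energy limits
\cite{LMPR17,DFM19,PS23}, and random mobilities appear in models of anomalous
transport \cite{CS14}. The new point is that one fixed mechanism produces every
structure that any reversible process can produce.

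For reaction systems the construction is explicit. Theorem \ref{th:chem} gives
a diffusion with one hidden variable per reaction whose Fokker--Planck equation
is linear and is a gradient flow of the relative entropy. The equilibrium law
of the concentrations is proportional to $\ee^{-VE}$. The central limit theorem
and the path large deviations agree with those of the CME, on finite time
intervals and away from the boundary of the orthant. This agreement also holds
for networks without detailed balance. The hidden variables may relax on the
time scale $V^{-1/3}$, which is much longer than the time $1/V$ between
reaction events.

\medskip\noindent{\itshape\bfseries Notational conventions.}
Points are denoted by $x$, paths by $\sfx$, and processes by $X$. We write
$\|\cdot\|$ for the uniform distance on $[0,T]$. Increments of continuous paths
in $\T^d=\R^d/\mathbb Z^d$ are taken along a lift. Legendre transforms and
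subdifferentials refer to the second argument. All large-deviation principles
(LDP) have speed $V\in\N$.

\section{Gradient systems and large deviations}\label{s:Setting}

\subsection{Generalized gradient systems}

We work on the torus to avoid conditions at infinity. A \emph{gradient system}
$(\T^d,E,\Psi)$ consists of
\begin{equation}\label{eq:Ass}
\begin{aligned}
 &E\in\mathrm C^\infty(\T^d)\ \text{ with }\min E=0,\quad\text{and a continuous }
 \Psi:\T^d\times\R^d\to[0,\infty[\ \text{ such that}\\
 &\Psi(x,\cdot)\text{ is convex},\quad\Psi(x,0)=0,\quad
 \Psi(x,v)/|v|\to\infty\text{ uniformly in $x$ as }|v|\to\infty .
\end{aligned}
\end{equation}
Then $\Psi^*$ is finite and continuous. The associated Lagrangian and its
Legendre transform are
\begin{align*}
 L(x,v)&=\tfrac12\big(\Psi(x,v)+\Psi^*(x,-\rmD E(x))+\rmD E(x)\cdot v\big)\ \ge0,\\
 H(x,p)&=\tfrac12\big(\Psi^*(x,2p-\rmD E(x))-\Psi^*(x,-\rmD E(x))\big).
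\end{align*}
We have $H(x,0)=0$, and $L(x,v)=0$ is equivalent to the gradient-flow relation
$v\in\partial\Psi^*(x,-\rmD E(x))$. For absolutely continuous paths let
\begin{equation}\label{eq:rate}
 \calJ_T(\sfx)=\int_0^TL(\sfx,\dot\sfx)\dd t,\qquad
 \calI_T(\sfx)=E(\sfx(0))+\calJ_T(\sfx).
\end{equation}
For all other paths both functionals are $+\infty$.

\subsection{Microscopic models with detailed balance}

\begin{definition}[Induced gradient structure]\label{de:model}
A \emph{reversible model} is a sequence of processes $X^V_t=\Xi_V(Z^V_t)$. Here
$Z^V$ is a stationary Markov process on any measurable space, with one-time law
$\pi_V$, whose transition semigroup is strongly continuous and self-adjoint on
$\mathrm L^2(\pi_V)$. The observable $\Xi_V$ is any measurable map. The model
\emph{induces} $(\T^d,E,\Psi)$ if, for every $T>0$, the $X^V$ satisfy the LDP
in the Skorokhod space $\mathrm D([0,T];\T^d)$ with good rate function
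$\calI_T$.
\end{definition}

We single out a special class of reversible models. Fix time scales
$\eps=\eps_V$ with
\begin{equation}\label{eq:eps}
 \eps\to0\quad\text{and}\quad\eps\sqrt V\to\infty,\qquad
 \text{for instance }\eps=V^{-1/3}.
\end{equation}
Let $M_V(x,y)$ be a smooth, symmetric, positive definite mobility depending on
a hidden variable $y\in\R^k$. With independent Brownian motions $B$ and $W$,
consider
\begin{subequations}\label{eq:Lang}
\begin{align}
 \mathrm dX&=\Big({-}M_V(X,Y)\rmD E(X)+\tfrac1V\dv_xM_V(X,Y)\Big)\mathrm dt
 +\sqrt{\tfrac2V}\,M_V(X,Y)^{1/2}\dd B,\label{eq:Lang.X}\\
 \mathrm dY&=-\tfrac1\eps Y\dd t+\tfrac1\eps\sqrt{\tfrac2V}\dd W .\label{eq:Lang.Y}
\end{align}
\end{subequations}
Put $F(x,y)=E(x)+\frac\eps2|y|^2$ and
$\mathbb M=\mathrm{diag}(M_V,\eps^{-2}\mathrm{Id})$. The generator is
$\frac1V\ee^{VF}\dv(\ee^{-VF}\mathbb M\nabla\,\cdot\,)$. So, in the absence of
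explosion, the process is reversible with respect to the probability measure
proportional to $\ee^{-VF}$. Its Fokker--Planck equation
\begin{equation}\label{eq:FP}
 \dot\rho=\dv\Big(\rho\,\mathbb M\,\nabla\big(F+\tfrac1V\log\rho\big)\Big)
\end{equation}
is linear. It is the gradient flow of $\int(\frac1V\rho\log\rho+\rho F)$ for
the Onsager operator $\xi\mapsto-\dv(\rho\,\mathbb M\nabla\xi)$.

\subsection{The characterization}

\begin{theorem}[Gradient structures induced by detailed balance]\label{th:main}
Assume \eqref{eq:Ass} and \eqref{eq:eps}. The following are equivalent.
\begin{enumerate}
\item[(i)] Some reversible model induces $(\T^d,E,\Psi)$.
\item[(ii)] For all $(x,v)$ we have $\Psi(x,-v)=\Psi(x,v)$, and
$s\mapsto\Psi(x,\sqrt s\,v)$ is concave on $[0,\infty[$.
\item[(iii)] There are smooth positive definite mobilities $M_V$ on
$\T^d\times\R$, each independent of $y$ for large $|y|$, such that the
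$X$-components of the stationary solutions of \eqref{eq:Lang} with $k=1$ induce
$(\T^d,E,\Psi)$.
\end{enumerate}
\end{theorem}

Clearly (iii) implies (i). The implication (i)$\Rightarrow$(ii) is proved in
Section \ref{su:Necess}, and (ii)$\Rightarrow$(iii) in Section \ref{su:Suff}.

\begin{remark}[Uncertainty relations]\label{re:TUR}
Suppose that $\Psi^*(x,\cdot)$ is of class $\mathrm C^2$ with positive definite
Hessian. The concavity in (ii) then reads
$v\cdot\rmD_v^2\Psi\,v\le v\cdot\rmD_v\Psi$, or equivalently
\begin{equation}\label{eq:TUR}
 \rmD^2_\xi\Psi^*(x,\xi)\ \ge\ \frac{v\otimes v}{\xi\cdot v}
 \qquad\text{for all }\xi\ne0,\quad v=\rmD_\xi\Psi^*(x,\xi).
\end{equation}
At $\xi=-\rmD E(x)$, the vector $v$ is the macroscopic velocity, $\xi\cdot v$
is the entropy production, and $2\rmD^2_\xi\Psi^*$ is the covariance rate.
There \eqref{eq:TUR} has the form of the multidimensional uncertainty relation
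\cite{Dec19}. By Theorem \ref{th:main}, imposing it at all $\xi$ exhausts,
together with evenness, the consequences of detailed balance.
\end{remark}

\begin{example}[Reaction systems]
The potentials in \cite[Sec.\,2.5]{MM20} have the form
$\Psi^*=\sum_r\ell_r(c)\psi_r(\gamma^r\cdot\xi)$ with $\ell_r>0$ and
$\psi_r''>0$. Suppose that every $\psi_r$ is even and satisfies
$\zeta\psi_r''(\zeta)\ge\psi_r'(\zeta)$ for $\zeta>0$. Then \eqref{eq:TUR}
follows from the Cauchy--Schwarz inequality. For a single reaction this
condition is also necessary for (ii). It admits
$\psi(\zeta)=\ee^{|\zeta|}-1-|\zeta|$ as well as the quadratic and the cosh
potential, and it excludes $\psi'=\operatorname{arsinh}$.
\end{example}

\section{A convexity property of reversible semigroups}\label{s:Convex}

\subsection{The inequality}

\begin{theorem}[Convexity in $t^2$]\label{th:convex}
Let $(P_t)_{t\ge0}$ be a strongly continuous semigroup of self-adjoint,
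positivity preserving contractions on a space $\mathrm L^2(\pi)$. Let
$u,v\ge0$ have norm at most $1$ and put $m(t)=\langle v,P_tu\rangle\in[0,1]$.
Then, for $t_1,t_2>0$ and $\vartheta\in{]0,1[}$,
\begin{equation}\label{eq:three}
 m(t)^{t}\le m(t_1)^{\vartheta t_1}\,m(t_2)^{(1-\vartheta)t_2},
 \qquad\text{where }t^2=\vartheta t_1^2+(1-\vartheta)t_2^2 .
\end{equation}
In particular, either $m$ vanishes identically on $]0,\infty[$, or it is
positive there and $t\log m(t)$ is a convex function of $t^2$.
\end{theorem}

\begin{proof}
In Steps 1 to 3 we treat $m(t)=v\cdot\ee^{tA}u$, where $A$ is a finite
symmetric matrix with nonnegative off-diagonal entries. The vectors $u,v$ have
positive entries and Euclidean norm at most $1$.

\paragraph*{Step 1: The bridge.}
Fix $T>0$. For $\tau\in[0,T]$ define the positive vectors $f=\ee^{\tau A}u$ and
$g=\ee^{(T-\tau)A}v$, and set
\[
 \rho_i=\frac{f_ig_i}{m(T)},\qquad\psi_i=\frac12\log\frac{f_i}{g_i},\qquad
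 w_{ij}=A_{ij}\sqrt{\rho_i\rho_j},\qquad z_{ij}=\sinh(\psi_j-\psi_i).
\]
Then $\rho(\tau)$ is a probability vector, $w$ is symmetric, and $z$ is
antisymmetric. From $f_jg_i=m(T)\sqrt{\rho_i\rho_j}\,\ee^{\psi_j-\psi_i}$ we
obtain
\begin{equation}\label{eq:cont}
 \dot\rho_i=\frac1{m(T)}\sum_jA_{ij}(f_jg_i-f_ig_j)=2\sum_jw_{ij}z_{ij}.
\end{equation}

\paragraph*{Step 2: A lower bound for $m(\lambda T)$.}
For $\lambda>0$ let $h=\ee^{\lambda\tau A}u$ and
$\varphi_i=\log(h_i/\sqrt{\rho_i})$. We use \eqref{eq:cont},
$\sum_i\dot\rho_i=0$, and
$\rho_ih_j/h_i=\sqrt{\rho_i\rho_j}\,\ee^{\varphi_j-\varphi_i}$. After
symmetrizing in $(i,j)$ we find
\begin{equation}\label{eq:Young}
 \frac{\mathrm d}{\mathrm d\tau}\sum_i\rho_i\varphi_i
 =\sum_{i,j}w_{ij}\Big(\lambda\cosh(\varphi_j-\varphi_i)
   -z_{ij}(\varphi_j-\varphi_i)\Big)
 \ \ge\ \sum_{i,j}w_{ij}\,\Theta(\lambda,z_{ij}),
\end{equation}
where
\[
 \Theta(\lambda,z):=\min_{\theta\in\R}\,(\lambda\cosh\theta-z\theta),
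 \qquad\text{with minimizer given by }\lambda\sinh\theta=z .
\]
The diagonal terms on the two sides of \eqref{eq:Young} coincide, so the sign
of $A_{ii}$ does not matter. Jensen's inequality gives, at $\tau=T$,
\begin{equation}\label{eq:Jensen}
 \log m(\lambda T)=\log\sum_iv_ih_i\ \ge\ \sum_i\rho_i\log\frac{v_ih_i}{\rho_i}
 =\sum_i\rho_i\varphi_i+\sum_i\rho_i\log\frac{v_i}{\sqrt{\rho_i}} .
\end{equation}
Integrating \eqref{eq:Young} and using $h(0)=u$, we arrive at
\begin{equation}\label{eq:minor}
 \lambda\log m(\lambda T)\ \ge\ -\lambda S
 +\int_0^T\sum_{i,j}w_{ij}\,\lambda\,\Theta(\lambda,z_{ij})\dd\tau ,
\end{equation}
where
\[
 S=\frac12\sum_i\rho_i(0)\log\frac{\rho_i(0)}{u_i^2}
  +\frac12\sum_i\rho_i(T)\log\frac{\rho_i(T)}{v_i^2}.
\]
We have $S\ge0$ because $|u|,|v|\le1$. For $\lambda=1$ we have $h=f$, so
$\varphi-\psi$ is a constant vector and $v_ih_i(T)/\rho_i(T)=m(T)$. Hence
\eqref{eq:Young}, \eqref{eq:Jensen}, and \eqref{eq:minor} are equalities for
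$\lambda=1$.

\paragraph*{Step 3: Convexity of the lower bound.}
The quantities $S$, $w$, $z$ do not depend on $\lambda$. Put $s=\lambda^2$. The
term $-\lambda S$ is convex in $s$, and the diagonal terms $w_{ii}\lambda^2$
are linear in $s$. For the remaining terms $w_{ij}\ge0$. With the minimizer
$\theta$ we have
$\lambda\partial_\lambda\Theta=\lambda\cosh\theta=\sqrt{\lambda^2+z^2}$, and
therefore
\[
 4\lambda^3\,\frac{\mathrm d^2(\lambda\Theta)}{\mathrm ds^2}
 =\lambda\partial_\lambda(\lambda\partial_\lambda\Theta)-\Theta
 =\frac{\lambda}{\cosh\theta}-\lambda\cosh\theta+z\theta
 =z\,(\theta-\tanh\theta)\ \ge\ 0 .
\]
Thus, as a function of $t^2$, the function $t\log m(t)$ has a convex minorant
that touches it at $t=T$. Since $T$ was arbitrary, it is a supremum of convex
functions. This proves \eqref{eq:three}. By continuity, \eqref{eq:three}
extends to nonnegative vectors $u,v$.

\paragraph*{Step 4: General semigroups.}
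Inequality \eqref{eq:three} is stable under pointwise convergence of $m$. By
the spectral theorem, $\ee^{t(P_\delta-1)/\delta}\to P_t$ strongly as
$\delta\to0$. It therefore suffices to treat $\ee^{t(P_\delta-1)/\delta}$ for
fixed $\delta$.

By approximating $u,P_\delta u,\dots,P_\delta^nu$ by simple functions, we find
orthogonal projections $\Pi_n$ with $\Pi_nP_\delta^ju\to P_\delta^ju$ for every
$j\ge0$. The range of each $\Pi_n$ is spanned by the indicators of finitely
many disjoint sets of finite positive measure. In the basis of normalized
indicators, $Q_n=\Pi_nP_\delta\Pi_n$ is a symmetric matrix with nonnegative
entries, and $\Pi_nu,\Pi_nv$ are nonnegative vectors of norm at most $1$. All
operators involved are contractions, so induction on $j$ gives
$Q_n^j\Pi_nu\to P_\delta^ju$. Summing the exponential series yields
\[
 \big\langle\Pi_nv,\ee^{t(Q_n-1)/\delta}\Pi_nu\big\rangle\to
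 \big\langle v,\ee^{t(P_\delta-1)/\delta}u\big\rangle ,
\]
and \eqref{eq:three} follows from Step 3. Finally, if $m(t)>0$ for one $t>0$,
then \eqref{eq:three} gives $m(t_1),m(t_2)>0$ for all $t_1<t<t_2$.
\end{proof}

\subsection{Near log-convexity}

Let $S$ be a symmetric substochastic matrix and $u,v$ nonnegative unit vectors.
In the concluding section of \cite{Sag18} it is conjectured that
$m(t)=v\cdot\ee^{t(S-1)}u$ satisfies $t^2(\log m)''\ge2\log m$. We obtain a
stronger statement, for all reversible semigroups.

\begin{corollary}[Sa\u{g}lam's conjecture]\label{co:Saglam}
In the setting of Theorem \ref{th:convex}, let $m>0$ on $]0,\infty[$. Then, for
all $t,\lambda>0$,
\[
 t^2(\log m)''\ \ge\ \log m-t(\log m)'\ \ge\ 2\log m
 \qquad\text{and}\qquad m(\lambda t)\ge m(t)^{\max\{\lambda,1/\lambda\}} .
\]
\end{corollary}

\begin{proof}
By the spectral theorem $m$ is smooth on $]0,\infty[$. The function
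$\phi(s)=-\sqrt s\log m(\sqrt s)$ is concave and nonnegative there. Hence
$\phi$ is nondecreasing and $\phi(s)/s$ is nonincreasing. The first two
inequalities are $\phi''\le0$ and $\phi'\ge0$. The last one combines the two
monotonicity properties.
\end{proof}

\begin{remark}[Optimality]
On the exponential scale, nonnegativity and concavity are the only constraints
on $\phi$. Every nonnegative concave function is a decreasing limit of
functions $\min_{j\le n}(\alpha_j+\beta_js)$ with $\alpha_j,\beta_j\ge0$. Take
$n$ copies of $\R$, with generator $V^{-1}\partial^2-V\beta_j$ on the $j$th
copy. Let $u$ and $v$ be normalized indicators of one interval of length $1/V$
in each copy, with the two intervals at distance $2\sqrt{\alpha_j}$. The
Gaussian kernel gives $-\frac tV\log m(t)\to\min_j(\alpha_j+\beta_jt^2)$.
\end{remark}

\subsection{Necessity of the concavity condition}\label{su:Necess}

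The next result needs no Lagrangian structure. It applies equally to
infinite-dimensional macroscopic variables.

\begin{proposition}[Two-point rate functions]\label{pr:two}
Let $X^V$ be a reversible model with values in a separable metric space. Assume
that $X^V_0$ satisfies the LDP with rate function $E$, and that $(X^V_0,X^V_t)$
satisfies the LDP with rate function $\calI_t$ for every $t>0$. For
$E(x),E(x')<\infty$ put
\[
 \calA_t(x,x')=2\,\calI_t(x,x')-E(x)-E(x')\in[0,\infty].
\]
Then $\calA_t(x,x')=\calA_t(x',x)$, and $t\,\calA_t(x,x')$ is a concave function
of $t^2$.
\end{proposition}

\begin{proof}
The pairs $(X^V_0,X^V_t)$ and $(X^V_t,X^V_0)$ have the same law, which gives
the symmetry. Let $U,U'$ be the open balls of radius $\delta$ around $x,x'$.
For large $V$ their preimages under $\Xi_V$ have positive measure. Theorem
\ref{th:convex}, applied to the normalized indicators of these preimages, shows
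that
\[
 m_{V,\delta}(t)=\frac{\bbP(X^V_0\in U,\ X^V_t\in U')}
 {\sqrt{\bbP(X^V_0\in U)\,\bbP(X^V_0\in U')}}
\]
satisfies \eqref{eq:three}. By the LDP and lower semicontinuity, both the upper
and the lower limit of $-\frac2V\log m_{V,\delta}(t)$ for $V\to\infty$ tend to
$\calA_t(x,x')$ as $\delta\to0$. Passing to the limit in \eqref{eq:three} gives
the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}, (i)$\Rightarrow$(ii)]
We apply the contraction principle to the evaluations at times $0$ and $t$.
Testing with constant paths shows that the rate function of $X^V_0$ lies
between $E$ and $E+Ct$ for every $t>0$, so it equals $E$. Moreover,
\[
 \calA_t(x,x')=\inf\Big\{\int_0^t\Psi(\sfx,\dot\sfx)+\Psi^*(\sfx,-\rmD E(\sfx))\dd t'
 \ \Big|\ \sfx(0)=x,\ \sfx(t)=x'\Big\}.
\]
We claim that, for $\tau>0$,
\begin{equation}\label{eq:short}
 \lim_{h\searrow0}\frac1h\,\calA_{h\tau}(x,x+hv)
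 =\tau\Psi(x,v/\tau)+\tau\Psi^*(x,-\rmD E(x)).
\end{equation}
The straight path gives the upper bound. Since $|w|\le\Psi(\cdot,w)+C$, almost
optimal paths have length $O(h)$. They therefore stay within $O(h)$ of $x$, and
their increment is $hv$. Choose $\xi\in\partial\Psi(x,v/\tau)$. The inequality
$\Psi(\sfx,\dot\sfx)\ge\xi\cdot\dot\sfx-\Psi^*(\sfx,\xi)$ and the continuity of
$\Psi^*$ give the lower bound.

The same argument for $\calA_{h\tau}(x+hv,x)$ gives \eqref{eq:short} with $-v$
on the right-hand side. By Proposition \ref{pr:two}, $\Psi(x,\cdot)$ is even
and $\tau^2\Psi(x,v/\tau)$ is concave in $\tau^2$. With
$\phi(s)=\Psi(x,\sqrt s\,v)$ this says that $s\,\phi(1/s)$ is concave. The
transformation $\phi\mapsto s\,\phi(1/s)$ is an involution that preserves
concavity, so $\phi$ is concave.
\end{proof}

\begin{remark}
It is essential that time reversal does not act on the state. The telegraph
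process is reversible only up to a velocity flip. Its finite speed of
propagation is incompatible with Proposition \ref{pr:two}.
\end{remark}

\section{Large deviations for a fluctuating mobility}\label{s:LDP}

For use in Section \ref{s:Chem} we allow a more general drift. We keep
\eqref{eq:Lang.Y} and replace \eqref{eq:Lang.X} by
\begin{equation}\label{eq:gen}
 \mathrm dX=\big(\sff_V+\tfrac1V\dv_xM_V\big)(X,Y)\dd t
 +\sqrt{\tfrac2V}\,M_V(X,Y)^{1/2}\dd B .
\end{equation}
Let $K$ be either $\T^d$ or a compact subset of $\R^d$. On a neighborhood of
$K\times\R^k$ the coefficients are smooth and $M_V$ is positive definite. We
write $\bbP_{x'}$ for the law with $X_0=x'$ and with $Y_0$ in its equilibrium
$\mathcal N(0,(\eps V)^{-1}\mathrm{Id})$.

The process $\sqrt{\eps V}\,Y_{\eps t}$ is a standard stationary
Ornstein--Uhlenbeck process. Its supremum over a unit interval has a finite
fourth moment. Summing over $\lceil T/\eps\rceil$ such intervals, we obtain
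\begin{equation}\label{eq:OU}
 \bbE|Y_t|^2=\frac k{\eps V},\qquad
 \bbE\|Y\|^4\le\frac{C}{\eps^3V^2}\to0 .
\end{equation}
In Sections \ref{su:Upper} and \ref{su:Lower}, $L$ and $H$ are any finite
continuous functions on $K\times\R^d$ that are Legendre transforms of each
other, with $H(x,0)=0$ and hence $L\ge0$. The action $\calJ_T$ is defined by
\eqref{eq:rate}. All paths $\sfx$ take values in the interior of $K$.

\subsection{The upper bound}\label{su:Upper}

\begin{lemma}[Upper bound]\label{le:upper}
Assume that, for every $\varrho>0$,
\begin{equation}\label{eq:UB}
 \limsup_{V\to\infty}\ \sup_{x\in K,\ y\in\R^k,\ |p|\le\varrho}
 \Big(p\cdot\big(\sff_V+\tfrac1V\dv_xM_V+M_Vp\big)-\tfrac14|y|^2-H(x,p)\Big)\le0 .
\end{equation}
Then every continuous path $\sfx$ satisfies
\[
 \lim_{\delta\to0}\ \limsup_{V\to\infty}\ \sup_{x'}\ \frac1V\log
 \bbP_{x'}\big(\|X-\sfx\|<\delta\big)\le-\calJ_T(\sfx).
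\]
If $K=\T^d$, the processes $X$ are exponentially tight in
$\mathrm C([0,T];\T^d)$ for arbitrary laws of $X_0$ independent of $Y_0$.
\end{lemma}

\begin{proof}
Let $p:[0,T]\to\R^d$ be a step function. The generator of $Y$ multiplies
$\exp(V\eps|y|^2/4)$ by $V(-\frac14|y|^2+\frac k{2\eps V})$. By It\^o's formula
and \eqref{eq:UB} there are numbers $r_V\to0$, depending only on a bound for
$|p|$, such that
\[
 N_t=\exp V\Big(\int_0^tp\cdot\mathrm dX+\frac\eps4|Y_t|^2
 -\int_0^t\big(H(X,p)+r_V\big)\dd t'\Big),
\]
stopped when $X$ leaves $K$, is a nonnegative supermartingale. A Gaussian
integral gives $\bbE N_0=2^{k/2}$. Markov's inequality shows that the limit in
the statement is at most
\[
 -\Big(\int_0^Tp\cdot\mathrm d\sfx-\int_0^TH(\sfx,p)\dd t\Big).
\]
Let $\Sigma$ be the supremum of the bracket over all step functions, and
suppose $\Sigma<\infty$. Take $|p|=\varrho$ on finitely many disjoint intervals
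$[t_i,t_i']$ and $p=0$ elsewhere. This gives
\[
 \varrho\sum_i|\sfx(t_i')-\sfx(t_i)|\le\Sigma+C_\varrho\sum_i|t_i'-t_i|,
 \qquad C_\varrho=\max_{x\in K,\,|p|\le\varrho}H(x,p).
\]
So $\sfx$ is absolutely continuous. By approximation, bounded measurable $p$
may then be used as well. Pointwise maximization over $|p|\le\varrho$, followed
by $\varrho\to\infty$, gives $\Sigma=\calJ_T(\sfx)$.

For $K=\T^d$ take $p=\pm\varrho e_i$ on $[t,t+h]$ and $p=0$ elsewhere. The
maximal inequality for $N$ yields
\[
 \bbP\Big(\sup_{t\le t'\le t+h}|X^i_{t'}-X^i_t|\ge\delta\Big)
 \le2^{1+k/2}\exp\big({-}V(\varrho\delta-hC_\varrho-r_VT)\big).
\]
Choosing first $\varrho$ large and then $h$ small makes the exponential rate
arbitrarily large. A union bound over $\lceil T/h\rceil$ intervals gives the
modulus-of-continuity criterion for exponential tightness, see
\cite[Ch.\,4]{FK06}.
\end{proof}

\subsection{The lower bound}\label{su:Lower}

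Now let $\sff_V=\sff$ and $M_V=M$ be independent of $V$, and set
\[
 L_0(x,y,v)=\tfrac14\big(v-\sff(x,y)\big)\cdot M(x,y)^{-1}\big(v-\sff(x,y)\big)
 +\tfrac14|y|^2 .
\]
This is the Legendre transform of $p\mapsto p\cdot(\sff+Mp)-\frac14|y|^2$.

\begin{lemma}[Lower bound]\label{le:lower}
Let $\sfx$ be piecewise affine and let $\eta\ge0$. Assume that
$\inf_yL_0(x,y,v)\le L(x,v)+\eta$ for all $x\in K$ and all velocities $v$ of
$\sfx$. Then, for every $\delta>0$,
\[
 \lim_{\delta'\to0}\ \liminf_{V\to\infty}\ \inf_{|x'-\sfx(0)|\le\delta'}\
 \frac1V\log\bbP_{x'}\big(\|X-\sfx\|<\delta\big)\ge-\calJ_T(\sfx)-\eta T .
\]
\end{lemma}

\begin{proof}
Let $\eta'>\eta$. By continuity and compactness there is a step function $\sfy$
with $\int_0^TL_0(\sfx,\sfy,\dot\sfx)\dd t<\calJ_T(\sfx)+\eta'T$. After a
modification on a set of small measure, the same holds for a smooth $\sfy$ with
$\sfy(0)=0$.

We may take $\delta$ so small that the $\delta$-tube around $\sfx$ lies in $K$.
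The probability of $\mathcal E=\{\|X-\sfx\|<\delta,\ \|Y-\sfy\|<1\}$ depends on
the coefficients only through their values on a compact set. Hence we may
assume that $\sff$, $M$, $M^{-1}$ are bounded together with their derivatives.

Let $\mathbb Q$ be the law with the same initial condition and the same
diffusion coefficients, in which $X$ has drift $\dot\sfx$ and $Y$ has the
additional drift $\dot\sfy+\sfy/\eps$. Under $\mathbb Q$ the process $Y-\sfy$
is a stationary solution of \eqref{eq:Lang.Y}, and $X-\sfx-(x'-\sfx(0))$ is a
martingale with quadratic variation $O(1/V)$. By \eqref{eq:OU},
$\mathbb Q(\mathcal E)\to1$ for $\delta'<\delta$. Girsanov's formula gives
\[
 \frac1V\mathrm{Ent}(\mathbb Q\,|\,\bbP_{x'})
 =\frac14\,\bbE_{\mathbb Q}\int_0^T
 \Big(\big|M^{-1/2}\big(\dot\sfx-\sff-\tfrac1V\dv_xM\big)\big|^2(X,Y)
 +|\eps\dot\sfy+\sfy|^2\Big)\dd t .
\]
As $V\to\infty$ and then $\delta'\to0$, this tends to
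$\int_0^TL_0(\sfx,\sfy,\dot\sfx)\dd t$, uniformly in $x'$. We conclude with the
entropy inequality
$\log\bbP_{x'}(\mathcal E)\ge-(\mathrm{Ent}(\mathbb Q\,|\,\bbP_{x'})+\log2)/\mathbb Q(\mathcal E)$
and let $\eta'\searrow\eta$.
\end{proof}

\begin{lemma}[Density in action]\label{le:dense}
If $\calJ_T(\sfx)<\infty$, there are piecewise affine paths $\sfx_n$ with
$\sfx_n(0)=\sfx(0)$, $\|\sfx_n-\sfx\|\to0$, and
$\limsup_n\calJ_T(\sfx_n)\le\calJ_T(\sfx)$.
\end{lemma}

\begin{proof}
Let $\tau_n(t)=\int_0^t\max\{1,|\dot\sfx|/n\}\dd t'$. Then $\tau_n(t)\ge t$ and
$\tau_n(t)\to t$ uniformly. The paths $\sfx\circ\tau_n^{-1}$, restricted to
$[0,T]$, are Lipschitz and converge uniformly to $\sfx$. Since $L$ is
nonnegative and convex in $v$, their action is at most
\[
 \int_0^T\dot\tau_n\,L(\sfx,\dot\sfx/\dot\tau_n)\dd t
 \le\calJ_T(\sfx)+(\tau_n(T)-T)\max_KL(\cdot,0).
\]
For a Lipschitz path, the piecewise affine interpolants on dyadic partitions
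have bounded derivatives that converge almost everywhere. Their actions
converge by dominated convergence.
\end{proof}

\subsection{Construction of the mobility}

We return to a gradient system that satisfies (ii) of Theorem \ref{th:main}.
For a symmetric matrix $M\ge0$ let
\[
 H_M(x,p)=p\cdot M\big(p-\rmD E(x)\big),
\]
and let $L_M\ge0$ be its Legendre transform. For $\sff=-M\rmD E$ we have
$L_0=L_M+\frac14|y|^2$.

\begin{lemma}[Tangent Onsager matrices]\label{le:tangent}
For every $(x,v)$ there are $M\ge0$ and $g\ge0$ such that
\[
 H_M(x,\cdot)-g\le H(x,\cdot)\qquad\text{and}\qquad L_M(x,v)+g=L(x,v).
\]
\end{lemma}

\begin{proof}
We suppress $x$ and write $\zeta=\rmD E(x)$. For $v=0$ take $M=0$ and $g=L(0)$.

Let $v\ne0$ and $\phi(s)=\Psi(\sqrt s\,v)$. This function is concave,
nonnegative, and unbounded, so $\Psi(v)>0$. Choose $\xi\in\partial\Psi(v)$ and
put $\omega=\xi\cdot v\ge\Psi(v)>0$. Convexity of $\Psi$ gives
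$\phi(s)\ge\phi(1)+\omega(\sqrt s-1)$, with equality at $s=1$. Hence the only
supergradient of $\phi$ at $1$ is $\omega/2$. Together with evenness this
yields
\[
 \Psi(\lambda v)\le\Psi(v)+\tfrac\omega2(\lambda^2-1)
 \qquad\text{for all }\lambda\in\R .
\]
Set $M=v\otimes v/\omega$. Then $L_M$ is infinite outside $\R v$, and
\[
 L_M(\lambda v)=\tfrac14\lambda^2\omega+\tfrac12\lambda\,\zeta\cdot v
 +\tfrac14\,\zeta\cdot M\zeta .
\]
Thus $L(\lambda v)-L(v)\le L_M(\lambda v)-L_M(v)$. With $g=L(v)-L_M(v)$ we
obtain $L\le L_M+g$ on $\R^d$, that is, $H\ge H_M-g$. Evaluation at $p=0$ shows
$g\ge0$.
\end{proof}

The cost of holding the hidden variable at $y$ is $y^2/4$ per unit time. We
therefore place each tangent matrix near $y=2\sqrt g$.

\begin{proposition}[One hidden variable suffices]\label{pr:mob}
For every $n\in\N$ there is a smooth positive definite $M^n$ on $\T^d\times\R$,
independent of $y$ for large $|y|$, such that
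\begin{align}
 H_{M^n(x,y)}(x,p)-\tfrac14y^2&\le H(x,p)+\tfrac1n
 &&\text{for all }x,\ y,\ |p|\le n,\label{eq:mobU}\\
 \inf_y\big(L_{M^n(x,y)}(x,v)+\tfrac14y^2\big)&\le L(x,v)+\tfrac1n
 &&\text{for all }x,\ |v|\le n.\label{eq:mobL}
\end{align}
\end{proposition}

\begin{proof}
Call $(x,y,M)$ \emph{admissible} if $M$ is positive definite and
$H_M(x,p)-y^2/4<H(x,p)+1/n$ for all $|p|\le n$. This condition is open in
$(x,y)$ and convex in $M$. If it holds for $y=0$, it holds for all $y$.

Given $(x,v)$, take $(M,g)$ from Lemma \ref{le:tangent} and put $y=2\sqrt g$.
Adding $\delta\,\mathrm{Id}$ to $M$ changes $H_M$ by
$\delta\,p\cdot(p-\rmD E)\ge-\delta|\rmD E|^2/4$. It therefore increases $L_M$
by at most $\delta|\rmD E|^2/4$. For small $\delta$ we obtain an admissible
triple $(x,y,M)$ with
\begin{equation}\label{eq:good}
 L_M(x,v)+\tfrac14y^2<L(x,v)+\tfrac1n .
\end{equation}
For positive definite $M$, this inequality is open in $(x,v,y)$.

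If $v\in\partial\Psi^*(x,-\rmD E(x))$, then $L(x,v)=0$, which forces $g=0$. So
for every $x$ some triple $(x,0,M)$ is admissible. A partition of unity gives a
smooth $M^0$ on $\T^d$ such that $(x,y,M^0(x))$ is admissible for all $(x,y)$.

By compactness there are finitely many matrices $M_j$, open sets
$U_j'\Subset U_j\subset\T^d$ and $N_j\subset\R^d$, and nonempty bounded open
intervals $Y_j$ with the following two properties. The sets $U_j'\times N_j$
cover $\T^d\times\{|v|\le n\}$. For $(x,v,y)\in U_j\times N_j\times Y_j$, the
triple $(x,y,M_j)$ is admissible and satisfies \eqref{eq:good}. After shrinking
them, we may assume that the $Y_j$ are pairwise disjoint.

Pick $y_j\in Y_j$ and $\chi_j\in\mathrm C^\infty_{\rm c}(U_j\times Y_j;[0,1])$
with $\chi_j=1$ on $U_j'\times\{y_j\}$. Define
\[
 M^n(x,y)=\Big(1-\sum_j\chi_j(x,y)\Big)M^0(x)+\sum_j\chi_j(x,y)\,M_j .
\]
Convexity of the admissibility condition gives \eqref{eq:mobU}. The choice
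$y=y_j$ for $(x,v)\in U_j'\times N_j$ gives \eqref{eq:mobL}.
\end{proof}

\subsection{Sufficiency of the concavity condition}\label{su:Suff}

\begin{proof}[Proof of Theorem \ref{th:main}, (ii)$\Rightarrow$(iii)]
In equilibrium, $X_0$ is independent of $Y_0$ and has density proportional to
$\ee^{-VE}$. Hence $X_0$ satisfies the LDP with rate function $E$, whatever the
mobility.

\paragraph*{Step 1: Choice of $M_V$.}
Enumerate the triples $(T_j,\sfx_j,\delta_j)$ in which $T_j,\delta_j$ are
positive rationals and $\sfx_j$ is piecewise affine on $[0,T_j]$ with rational
nodes and nodal values. Let $\bbP^{n,V}$ be the stationary law of
\eqref{eq:Lang} with mobility $M^n$. By \eqref{eq:mobL} and Lemma
\ref{le:lower} there is an increasing sequence $V_n$ with the following
properties for $V\ge V_n$. First, $\sup|\dv_xM^n|\le V/n^2$. Second,
\begin{equation}\label{eq:diag}
 \frac1V\log\bbP^{n,V}\big(\|X-\sfx_j\|<\delta_j\big)
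 \ge-\calI_{T_j}(\sfx_j)-\frac{T_j+1}n
\end{equation}
for all $j\le n$ with $|\dot\sfx_j|\le n$. We set $M_V=M^n$ for
$V_n\le V<V_{n+1}$, and $M_V=M^1$ for $V<V_1$.

\paragraph*{Step 2: Upper bound.}
By \eqref{eq:mobU} and the bound on $\dv_xM^n$, the supremum in \eqref{eq:UB}
is at most $2/n$ for $V_n\le V<V_{n+1}$ and $\varrho\le n$. Lemma
\ref{le:upper} gives exponential tightness and, for all $\sfx$,
\[
 \lim_{\delta\to0}\limsup_{V\to\infty}\frac1V\log\bbP\big(\|X-\sfx\|<\delta\big)
 \le-\calI_T(\sfx).
\]

\paragraph*{Step 3: Lower bound.}
Let $\calI_T(\sfx)<\infty$ and $\delta,\eta>0$. We approximate $\sfx$ by Lemma
\ref{le:dense}, extend the approximation constantly to a slightly larger
rational time, and perturb its nodes. This gives an index $j$ with $T_j\ge T$
and $\calI_{T_j}(\sfx_j)\le\calI_T(\sfx)+\eta$, such that on $[0,T]$ the
$\delta_j$-tube around $\sfx_j$ lies in the $\delta$-tube around $\sfx$. Now
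\eqref{eq:diag} yields
\[
 \liminf_{V\to\infty}\frac1V\log\bbP\big(\|X-\sfx\|<\delta\big)\ge-\calI_T(\sfx)-\eta .
\]

Matching local bounds and exponential tightness imply the LDP with good rate
function $\calI_T$ in $\mathrm C([0,T];\T^d)$, see
\cite[Thm.\,4.1.11 and Lem.\,1.2.18]{DZ98}. Hence it also holds in the
Skorokhod space.
\end{proof}

\section{A Langevin equation for chemical reactions}\label{s:Chem}

We now consider the network of Section \ref{s:Intro}. Let $\mathbb S$ be the
span of the $\gamma^r$, and let $\mathcal O=(c_0+\mathbb S)\cap{]0,\infty[}^I$
be a stoichiometric class. We identify $c_0+\mathbb S$ isometrically with
$\R^d$. Put
\[
 \theta_r=\log(a_r/b_r),\qquad\sigma_r=\sqrt{a_rb_r},\qquad s_r=\theta_r^2/4 .
\]
Under detailed balance, $\theta_r=\gamma^r\cdot\rmD E$.

Two classical limits of the CME serve as benchmarks. The fluctuations around a
solution $c$ of \eqref{eq:RRE}, multiplied by $\sqrt V$, converge to the
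solution of
\begin{equation}\label{eq:LNA}
 \mathrm dU=-\rmD\mathbf R(c)\,U\dd t+\big(2\widehat\bbK(c)\big)^{1/2}\dd B,
 \qquad U_0=0,
\end{equation}
see \cite{Kur78}. The large deviations of paths in $\mathcal O$ are governed by
the action $\calJ_T$ with Hamiltonian
\begin{equation}\label{eq:HCME}
 H(c,p)=\sum_r\Big(a_r(\ee^{-\gamma^r\cdot p}-1)+b_r(\ee^{\gamma^r\cdot p}-1)\Big),
 \qquad p\in\mathbb S,
\end{equation}
see \cite{SW95,MPPR17}. Under detailed balance this is the Hamiltonian of
$(E,\Psi^*_{\cosh})$.

\subsection{The mobility of a reaction}

The function $\Gamma(s)=2\cosh\sqrt s$ is given by a power series with positive
coefficients, and $\Gamma'(0)=1$. We extend it from $[0,\infty[$ to a smooth
function on $\R$ such that $\Gamma''>0$, $\Gamma'\ge1/2$, and $\Gamma''(s)$ is
a constant multiple of $s^{-2}$ for $s\le-1$. Then $\Gamma''\le C\Gamma'$ on
$\R$. In terms of $\Gamma$,
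\begin{equation}\label{eq:HGamma}
 H(c,p)=\sum_r\sigma_r\Big(\Gamma\big((\gamma^r\cdot p-\tfrac12\theta_r)^2\big)
 -\Gamma(s_r)\Big).
\end{equation}
For $y\in\R$ define $\hat s=\hat s_r(c,y)$ and the mobility $\mu_r$ by
\begin{equation}\label{eq:mu}
 \frac{y^2}4=\sigma_r\int_{s_r}^{\hat s}(s-s_r)\,\Gamma''(s)\dd s,\quad
 \operatorname{sign}(\hat s-s_r)=\operatorname{sign}y,\qquad
 \mu_r(c,y)=\sigma_r\Gamma'(\hat s).
\end{equation}

\begin{lemma}[Properties of $\mu_r$]\label{le:mu}
The function $\mu_r$ is smooth and positive on $\mathcal O\times\R$, and:
\begin{enumerate}
\item[(a)] $\max_y\big(\mu_r(c,y)(s-s_r)-\frac14y^2\big)
 =\sigma_r(\Gamma(s)-\Gamma(s_r))$ for all $s\in\R$;
\item[(b)] $\mu_r(c,0)=\Lambda(a_r,b_r)$ and
$\mu_r(c,0)+\big(\theta_r\,\partial_y\mu_r(c,0)\big)^2=\frac12(a_r+b_r)$;
\item[(c)] $|\nabla_c\mu_r|\le C(1+\mu_r)$ for $c$ in a compact set and all $y$.
\end{enumerate}
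\end{lemma}

\begin{proof}
The first two relations in \eqref{eq:mu} say that
\[
 y=2(\hat s-s_r)\Big(\sigma_r\int_0^1t\,\Gamma''\big(s_r+t(\hat s-s_r)\big)\dd t\Big)^{1/2}.
\]
This is smooth in $(c,\hat s)$. Its derivative in $\hat s$ is positive, since
$y\,\partial_{\hat s}y=2\sigma_r(\hat s-s_r)\Gamma''(\hat s)$ and
$\partial_{\hat s}y=(2\sigma_r\Gamma''(s_r))^{1/2}$ at $\hat s=s_r$. The
integral in \eqref{eq:mu} diverges for $\hat s\to\pm\infty$. So
$\hat s_r(c,\cdot)$ is a diffeomorphism of $\R$ that depends smoothly on $c$.

The integral in \eqref{eq:mu} equals
$\Gamma(s_r)-\Gamma(\hat s)-\Gamma'(\hat s)(s_r-\hat s)$. Hence
\[
 \mu_r(s-s_r)-\tfrac14y^2
 =\sigma_r\big(\Gamma(\hat s)+\Gamma'(\hat s)(s-\hat s)-\Gamma(s_r)\big).
\]
By convexity of $\Gamma$ this is maximal for $\hat s=s$, which proves (a).

At $y=0$ we have $\mu_r=\sigma_r\Gamma'(s_r)=(a_r-b_r)/\theta_r$ and
$(\partial_y\mu_r)^2=\sigma_r\Gamma''(s_r)/2$. Since
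$\Gamma'(s)+2s\Gamma''(s)=\cosh\sqrt s$ for $s\ge0$, (b) follows.

Implicit differentiation of \eqref{eq:mu} at fixed $y\neq0$ gives
\[
 \nabla_c\mu_r=\frac{\Gamma(\hat s)-\Gamma(s_r)}{\hat s-s_r}\,\nabla\sigma_r
 +\sigma_r\,\frac{\Gamma'(\hat s)-\Gamma'(s_r)}{\hat s-s_r}\,\nabla s_r .
\]
Both difference quotients are at most $C\max\{\Gamma'(\hat s),\Gamma'(s_r)\}$,
which proves (c).
\end{proof}

\subsection{The model and its accuracy}

Like every diffusion approximation, the model needs a rule near the boundary of
the orthant. We use a cutoff, because it preserves reversibility. Fix any
compact $K\subset\mathcal O$ and $\chi\in\mathrm C^\infty_{\rm c}(\mathcal O)$
with $\chi=1$ near $K$. Let $Y=(Y_1,\dots,Y_R)$ solve \eqref{eq:Lang.Y}. With
$\tilde\mu_r=\chi^2\mu_r$ evaluated at $(X,Y_r)$, consider
\begin{equation}\label{eq:new}
 \mathrm dX=\sum_{r=1}^R\gamma^r\Big[\Big({-}\tilde\mu_r\theta_r
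 +\tfrac1V\gamma^r\cdot\nabla_c\tilde\mu_r\Big)\mathrm dt
 +\chi\sqrt{\tfrac2V\mu_r}\dd B_r\Big].
\end{equation}
In each reaction the same coefficient $\tilde\mu_r$ multiplies the affinity
$\theta_r$ and determines the variance of the noise. This is the Einstein
relation.

\begin{theorem}[A consistent chemical Langevin equation]\label{th:chem}
Assume \eqref{eq:eps}. The system \eqref{eq:new}, \eqref{eq:Lang.Y} has unique
global solutions in $\mathcal O\times\R^R$, with the following properties.
\begin{enumerate}
\item[(a)] \emph{Gradient structure.} Under detailed balance, the process is
reversible for every $V$ with respect to
$\exp(-V(E(c)+\frac\eps2|y|^2))\dd c\dd y$. Its Fokker--Planck equation is the
linear gradient flow \eqref{eq:FP} with
$M_V=\sum_r\tilde\mu_r\,\gamma^r\otimes\gamma^r$.
\item[(b)] \emph{Gaussian fluctuations.} Let $c$ solve \eqref{eq:RRE} on
$[0,T]$ in the interior of $K$. Under $\bbP_{c(0)}$, the process
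$\sqrt V(X-c)$ converges in law in $\mathrm C([0,T];\mathbb S)$ to the solution
of \eqref{eq:LNA}.
\item[(c)] \emph{Large deviations.} Let $\calJ_T$ be the action of the CME,
defined by \eqref{eq:HCME}. For every continuous path $\sfx$ in the interior of
$K$,
\[
 \lim_{\delta\to0}\ \limsup_{V\to\infty}\ \frac1V\log
 \bbP_{\sfx(0)}\big(\|X-\sfx\|<\delta\big)=-\calJ_T(\sfx),
\]
and the same holds with $\liminf$ in place of $\limsup$.
\end{enumerate}
Parts (b) and (c) do not require detailed balance.
\end{theorem}

\begin{proof}
The coefficients are smooth, $Y$ does not explode, and the coefficients of $X$
vanish outside the support of $\chi$. This gives global well-posedness. On $K$,
equation \eqref{eq:new} has the same generator as \eqref{eq:gen} with
\[
 M=\sum_r\mu_r\,\gamma^r\otimes\gamma^r,\qquad
 \sff=-\sum_r\mu_r\theta_r\gamma^r ,
\]
and $M$ is positive definite on $\mathbb S$.

\paragraph*{Step 1: Gradient structure.}
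Under detailed balance, $\sum_r\tilde\mu_r\theta_r\gamma^r=M_V\rmD E$. So the
generator has the symmetric form stated after \eqref{eq:Lang}, and (a) follows.

\paragraph*{Step 2: Large deviations.}
Put $z_r=(\gamma^r\cdot p-\frac12\theta_r)^2$. Then
\[
 p\cdot(\sff+Mp)-\tfrac14|y|^2=\sum_r\big(\mu_r\,(z_r-s_r)-\tfrac14y_r^2\big).
\]
By Lemma \ref{le:mu}(a) and \eqref{eq:HGamma}, the maximum over $y$ is
$H(c,p)$. For $|p|\le\varrho$, Lemma \ref{le:mu}(c) gives
$\frac1Vp\cdot\dv_cM\le\frac CV\sum_r(1+\mu_r)$. Applying Lemma \ref{le:mu}(a)
with $s=z_r+C/V$, we see that the supremum in \eqref{eq:UB} is at most
$O(1/V)$. Thus Lemma \ref{le:upper} applies.

For the lower bound let $c\in K$ and $v\in\mathbb S$. Since $H(c,\cdot)$ is
smooth, convex, and superlinear on $\mathbb S$, there is $p$ with
$\rmD_pH(c,p)=v$. Choose a maximizer $y$ for this $p$. For this $y$, the convex
function $p'\mapsto p'\cdot(\sff+Mp')-\frac14|y|^2$ lies below $H(c,\cdot)$ and
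touches it at $p$. So its gradient at $p$ is also $v$, and
$L_0(c,y,v)=p\cdot v-H(c,p)=L(c,v)$. Lemma \ref{le:lower} with $\eta=0$ and
Lemma \ref{le:dense} now complete the proof of (c).

\paragraph*{Step 3: Gaussian fluctuations.}
Let $\tau$ be the minimum of $T$ and the first time at which $X$ leaves the
interior of $K$ or $|Y|\ge1$. Put $\nu_r(c)=\theta_r\,\partial_y\mu_r(c,0)$.
Since $\mu_r(c,0)\theta_r=a_r-b_r$, Taylor expansion in $y$ gives, up to time
$\tau$,
\[
 \mathrm dX=\Big({-}\mathbf R(X)-\sum_r\gamma^r\nu_r(X)Y_r
 +O\big(|Y|^2+\tfrac1V\big)\Big)\mathrm dt
 +\sqrt{\tfrac2V}\sum_r\gamma^r\sqrt{\mu_r}\dd B_r .
\]
By \eqref{eq:OU} and \eqref{eq:eps},
$\sqrt V\,\bbE\int_0^T|Y|^2\dd t=O(1/(\eps\sqrt V))\to0$. Equation
\eqref{eq:Lang.Y} can be written as
$\sqrt V\,Y_r\dd t=\sqrt2\dd W_r-\eps\sqrt V\dd Y_r$. The processes $X$ and $Y$
have no covariation, so
\[
 \eps\sqrt V\int_0^t\nu_r(X)\dd Y_r
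 =\eps\sqrt V\Big(\big[\nu_r(X)Y_r\big]_0^t-\int_0^tY_r\dd\nu_r(X)\Big).
\]
This tends to $0$ in probability, uniformly in $t\le\tau$. Indeed,
\eqref{eq:OU} gives $\bbE(\eps\sqrt V\|Y\|)^4\le C\eps$, and up to time $\tau$
the process $\nu_r(X)$ has bounded drift and quadratic variation $O(1/V)$.

Consequently $U^V=\sqrt V(X-c)$ satisfies, for $t\le\tau$,
\[
 U^V_t=-\int_0^t\sqrt V\big(\mathbf R(X)-\mathbf R(c)\big)\dd t'
 +\sqrt2\sum_r\gamma^r\int_0^t\big(\sqrt{\mu_r}\dd B_r-\nu_r\dd W_r\big)+e^V_t ,
\]
where $\sup_{t\le\tau}|e^V_t|\to0$ in probability. By Gronwall's lemma,
$\sup_{t\le\tau}|U^V_t|$ is bounded in probability. Together with \eqref{eq:OU}
this shows that $\bbP(\tau=T)\to1$ and that $(X,Y)\to(c,0)$ uniformly in
probability.

We may use the same Brownian motions for all $V$. The stochastic integrals then
converge to those with coefficients evaluated at $(c,0)$. A second application
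of Gronwall's lemma shows that $U^V$ converges to the solution of the linear
equation with drift $-\rmD\mathbf R(c)U$ and covariance rate
\[
 2\sum_r\big(\mu_r(c,0)+\nu_r(c)^2\big)\gamma^r\otimes\gamma^r .
\]
By Lemma \ref{le:mu}(b) this matrix is $2\widehat\bbK(c)$, which proves (b).
\end{proof}

\subsection{Comparison of models}

For the reaction $X\rightleftharpoons\emptyset$ with unit rate constants, where
$\dot c=1-c$, the models compare as follows.
\begin{center}
\begin{tabular}{lccl}
 model & equilibrium $\ee^{-VE}$ & limit \eqref{eq:LNA} & Hamiltonian\\ \hline
 CLE & no & yes & $(1-c)p+\frac12(1+c)\,p^2$\\
 mobility $\bbK$ & yes & no & $(1-c)p+\Lambda(1,c)\,p^2$\\
 equation \eqref{eq:new} & yes & yes & $\ee^p-1+c\,(\ee^{-p}-1)$
\end{tabular}
\end{center}
Only the last Hamiltonian is that of the CME. Lemma \ref{le:mu}(b) explains how
both means appear in one model. The Brownian motion $B_r$ contributes the
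logarithmic mean, as the Einstein relation demands. The fluctuations of the
mobility, multiplied by the affinity, contribute the difference between the
arithmetic and the logarithmic mean.

Parts (a) and (b) of Theorem \ref{th:chem} use only smoothness, positivity, and
Lemma \ref{le:mu}(b). They therefore also hold for the closed-form mobility
\[
 \mu_r=\Lambda_r\exp\Big(\frac y{\Lambda_r}\sqrt{\tfrac12\sigma_r\Gamma''(s_r)}\Big),
 \qquad\Lambda_r=\Lambda(a_r,b_r).
\]

\begin{remark}[The coefficients must depend on $V$]
Assume detailed balance. Consider a reversible Langevin equation in variables
$(c,y)$ whose energy $F$ and Onsager matrix $\mathbb M$ are smooth and
independent of $V$, with $E(c)=\min_yF(c,y)$. Start it at a minimizing point
$(c,y_c)$. To leading order, its $c$-component has initial velocity
$-\mathbb M_{cc}\rmD E$ and initial covariance rate $2\mathbb M_{cc}/V$.
Agreement with \eqref{eq:RRE} and \eqref{eq:LNA} would force
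$\widehat\bbK\,\rmD E=\bbK\,\rmD E$, and hence
\[
 \sum_r\Big(\tfrac12(a_r+b_r)-\Lambda(a_r,b_r)\Big)\theta_r^2=0 .
\]
This holds only at equilibrium. Hidden variables with $V$-independent dynamics
therefore cannot replace the fast variables in \eqref{eq:new}.
\end{remark}

\small
\begin{thebibliography}{MPPR17}

\bibitem[BB$^+$15]{BBG15} A.~K. Bhattacharjee, K.~Balakrishnan, A.~L. Garcia,
J.~B. Bell, and A.~Donev. Fluctuating hydrodynamics of multi-species reactive
mixtures. \emph{J. Chem. Phys.} 142:224107, 2015.

\bibitem[BS15]{BS15} A.~C. Barato and U.~Seifert. Thermodynamic uncertainty
relation for biomolecular processes. \emph{Phys. Rev. Lett.} 114:158101, 2015.

\bibitem[CGP16]{CGP16} Y.~Chen, T.~T. Georgiou, and M.~Pavon. On the relation
between optimal transport and Schr\"odinger bridges: a stochastic control
viewpoint. \emph{J. Optim. Theory Appl.} 169:671--691, 2016.

\bibitem[CS14]{CS14} M.~V. Chubynsky and G.~W. Slater. Diffusing diffusivity: a
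model for anomalous, yet Brownian, diffusion. \emph{Phys. Rev. Lett.}
113:098302, 2014.

\bibitem[CT21]{CT21} G.~Conforti and L.~Tamanini. A formula for the time
derivative of the entropic cost and applications. \emph{J. Funct. Anal.}
280:108964, 2021.

\bibitem[Dec19]{Dec19} A.~Dechant. Multidimensional thermodynamic uncertainty
relations. \emph{J. Phys. A} 52:035001, 2019.

\bibitem[DFM19]{DFM19} P.~Dondl, T.~Frenzel, and A.~Mielke. A gradient system
with a wiggly energy and relaxed EDP-convergence. \emph{ESAIM Control Optim.
Calc. Var.} 25:68, 2019.

\bibitem[DZ98]{DZ98} A.~Dembo and O.~Zeitouni. \emph{Large Deviations
Techniques and Applications}. 2nd ed., Springer, 1998.

\bibitem[FK06]{FK06} J.~Feng and T.~G. Kurtz. \emph{Large Deviations for
Stochastic Processes}. Amer. Math. Soc., 2006.

\bibitem[GHPE16]{GHPE16} T.~R. Gingrich, J.~M. Horowitz, N.~Perunov, and J.~L.
England. Dissipation bounds all steady-state current fluctuations. \emph{Phys.
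Rev. Lett.} 116:120601, 2016.

\bibitem[Gil00]{Gil00} D.~T. Gillespie. The chemical Langevin equation.
\emph{J. Chem. Phys.} 113:297--306, 2000.

\bibitem[HGTT84]{HGTT84} P.~H\"anggi, H.~Grabert, P.~Talkner, and H.~Thomas.
Bistable systems: master equation versus Fokker--Planck modeling. \emph{Phys.
Rev. A} 29:371--378, 1984.

\bibitem[Hor15]{Hor15} J.~M. Horowitz. Diffusion approximations to the chemical
master equation only have a consistent stochastic thermodynamics at chemical
equilibrium. \emph{J. Chem. Phys.} 143:044111, 2015.

\bibitem[Kur78]{Kur78} T.~G. Kurtz. Strong approximation theorems for density
dependent Markov chains. \emph{Stochastic Process. Appl.} 6:223--240, 1978.

\bibitem[LMPR17]{LMPR17} M.~Liero, A.~Mielke, M.~A. Peletier, and D.~R.~M.
Renger. On microscopic origins of generalized gradient structures.
\emph{Discrete Contin. Dyn. Syst. Ser. S} 10:1--35, 2017.

\bibitem[MM20]{MM20} J.~Maas and A.~Mielke. Modeling of chemical reaction
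systems with detailed balance using gradient structures. \emph{J. Stat. Phys.}
181:2257--2303, 2020.

\bibitem[MPPR17]{MPPR17} A.~Mielke, R.~I.~A. Patterson, M.~A. Peletier, and
D.~R.~M. Renger. Non-equilibrium thermodynamical principles for chemical
reactions with mass-action kinetics. \emph{SIAM J. Appl. Math.} 77:1562--1585,
2017.

\bibitem[MPR14]{MPR14} A.~Mielke, M.~A. Peletier, and D.~R.~M. Renger. On the
relation between gradient flows and the large-deviation principle, with
applications to Markov chains and diffusion. \emph{Potential Anal.}
41:1293--1327, 2014.

\bibitem[OM53]{OM53} L.~Onsager and S.~Machlup. Fluctuations and irreversible
processes. \emph{Phys. Rev.} 91:1505--1512, 1953.

\bibitem[PS23]{PS23} M.~A. Peletier and A.~Schlichting. Cosh gradient systems
and tilting. \emph{Nonlinear Anal.} 231:113094, 2023.

\bibitem[Sa\u{g}18]{Sag18} M.~Sa\u{g}lam. Near log-convexity of measured heat
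in (discrete) time and consequences. In \emph{Proc. 59th IEEE Symposium on
Foundations of Computer Science}, 967--978, 2018.

\bibitem[SW95]{SW95} A.~Shwartz and A.~Weiss. \emph{Large Deviations for
Performance Analysis}. Chapman \& Hall, 1995.

\end{thebibliography}
\end{document}
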